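\documentclass{epl}
\usepackage{amsmath,amssymb}

\title{Mobile particles in a vibrating crystal: Exact long--time decay
of the incoherent scattering function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Mobile particles in a vibrating crystal}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Analytic methods are used to determine the final relaxation of a small
particle that hops through a harmonic fcc crystal of large Brownian
particles. Site energies and barriers depend on the local strain, and the
particle acts back on the crystal. We prove that, for almost every coupling
strength, the incoherent intermediate scattering function obeys
$-\ln F_{\rm s}(q,t)\sim 2Q(q)\sqrt{t\ln t}$. Here $Q(q)>0$ is the distance
of $q$ from the reciprocal lattice, in a norm fixed by the elastic constants
and the mobility of the large particles. The asymptotic law is therefore
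independent of the hopping rate. At a Bragg wavenumber, the orientational
average of $F_{\rm s}$ decays as $1/t$, with an amplitude given by the
plateau height and the self--diffusion constant. When only the barriers
depend on strain, decay slower than any exponential is also proved for
interacting small particles at finite density.
\end{abstract}

\section{Introduction}
Crystals in which one species stays mobile are found on very different
length scales. They include superionic conductors \cite{niyogi}, colloidal
crystals with interstitial dopants \cite{tauber} and size--asymmetric
colloidal mixtures with a molten sublattice \cite{imhof,lin,lopez}. Kikuchi
and Horbach \cite{kh} simulated a binary Yukawa mixture of size ratio 1:5 in
which the small particles hop between the holes of an fcc crystal of large
ones. They followed the incoherent intermediate scattering function
$F_{\rm s}(q,t)$ of the small particles at the wavenumber of the first Bragg
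peak. It showed a plateau that rises on cooling, and then a non--exponential
decay. The law of this decay was not determined. In recent simulations of a
model superionic conductor, the relaxation is described by a fitted
Kohlrausch function \cite{niyogi}.

The available theories give an exponential final decay at a generic wave
vector. This holds for the jump model of Chudley and Elliott \cite{ce}, with
the vibrations entering through a Debye--Waller factor \cite{ss}. It also
holds for Brownian motion in a rigid periodic potential, where $F_{\rm s}$
is known in detail, including its non--zero limit at reciprocal lattice
vectors \cite{rusch}. In a different context, Delacr\'etaz \cite{delacretaz}
argued that a diffusive mode of wavenumber $k$ survives longest by splitting
into many modes of smaller wavenumber. His count of diagrams gives a decay
like $\exp(-{\rm const}\times k\sqrt t)$, up to logarithms. Raj {\it et
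al.}~\cite{raj} found the $\sqrt t$ in simulations of a one--dimensional
lattice gas, but not the proportionality to $k$. They proposed to study
this ``cascade'' in models that allow analytic control.

In this work, we show that the long--wavelength vibrations of the crystal
force such a cascade on the small particles. We obtain the asymptotic form
of $\ln F_{\rm s}$ in three dimensions, including the logarithm, the
dependence on $q$ and the prefactor. The coupling between particle and
crystal need not be small. We also find the decay at the Bragg wavenumber
used in Ref.~\cite{kh}. The idea of a cascade is due to
Ref.~\cite{delacretaz}. To our knowledge, the sharp law and its proof for a
particle coupled to a crystal are new.

The crystal and the hopping motion seen in Ref.~\cite{kh} are the input of
our model. The large particles obey Brownian dynamics, as appropriate for
the colloidal realization suggested there. Our theorems do not cover
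Newtonian dynamics.

\section{The model and calculation details}
The large particles have displacements $u_R$ from the sites $R$ of an fcc
lattice $\mathcal L$ with unit cell volume. The reciprocal lattice is
$\mathcal L^*$. The harmonic forces have finite range and cubic symmetry.
Their dynamical matrix $A(k)$ is positive definite for
$k\notin\mathcal L^*$, and $A(k)=A_2(k)+O(k^4)$ with
\begin{equation}
A_2(k)=C_{44}k^2\,{\bf 1}+(C_{12}+C_{44})\,kk^{\rm T}
+(C_{11}-C_{12}-2C_{44})\,{\rm diag}(k_x^2,k_y^2,k_z^2).
\end{equation}
We assume that $A_2(k)$ is positive definite for $k\ne0$, that
$C_{11}>C_{44}$, and that $C_{12}+C_{44}>0$. The large particles have
mobility $\mu$ and temperature $T=1/\beta$. The relaxation rates $\omega$ of
the overdamped phonons are the eigenvalues of $\Omega(k)=\mu A(k)$.

Let $\gamma(k)$ be the lowest eigenvalue of $\mu A_2(k)$. Let $|k|_\gamma$ be
the norm whose unit ball is the convex hull of $\{\gamma\le1\}$, so that
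$|k|_\gamma^2\le\gamma(k)$. We define
\begin{equation}
Q(q)=\min_{G\in\mathcal L^*}|q-G|_\gamma .
\end{equation}
For an elastically isotropic crystal, $Q=\sqrt{\mu C_{44}}\,\min_G|q-G|$.

The small particle occupies an octahedral hole. These holes form a copy of
$\mathcal L$ and are labelled by $y\in\mathcal L$. Up to a constant, the
position of the particle is $x=y+U_y$, where $U_y$ is the mean displacement
of the six surrounding large particles. The local strain $s_y$ is the vector
of the differences $u_R-u_{R'}$ within a fixed distance of the hole. The
particle has energy $\lambda V(s_y)$, and the corresponding force acts on
the large particles. It jumps along the twelve nearest--neighbor vectors $e$
with rates
\begin{equation}
\nu\exp\{-\beta\lambda[B_e(s_y)-V(s_y)]\},\qquad
B_{-e}(s_{y+e})=B_e(s_y),
\end{equation}
which satisfy detailed balance. Here $\nu>0$ is the rate in the rigid
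crystal and $\lambda$ is the coupling strength. The real functions $V$ and
$B_e$ respect the cubic symmetry. We take them from the class $\mathcal A$
of functions
\begin{equation}
b(s)=\int e^{i\xi\cdot s}\,d\sigma(\xi),\qquad
\|b\|_{\mathcal A}=\int e^{\kappa|\xi|}\,d|\sigma|(\xi)<\infty ,
\label{class}
\end{equation}
where $\kappa>0$ is fixed. This class is a Banach algebra, so it is closed
under exponentiation. It approximates any continuous function on a bounded
range of strains. We mainly consider one small particle. Note that the small
particles of Ref.~\cite{kh} fill only about $0.2\%$ of the volume.

Let $\langle\cdot\rangle$ be the Gaussian average in the infinite crystal
without the particle, and put $(f,g)=\langle\bar fg\rangle$. We write
\[
m=e^{-\beta\lambda V(s_0)},\qquad b_e=e^{-\beta\lambda B_e(s_0)},\qquad
Z=\langle m\rangle,\qquad \psi=e^{iq\cdot U_0}.
\]
Seen from the particle, the equilibrium state has the weight $m/Z$. Let
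$\tau_y$ shift the displacement field by $y$. On functions
$e^{iq\cdot y}\tau_yf$, the generator of the dynamics acts as an operator
$-H$ on $f$. This operator is defined by the closed form
\begin{equation}
(f,mHg)=K(f,g)=\mu T\sum_R(\partial_Rf,m\,\partial_Rg)
+\frac\nu2\sum_e(\nabla_ef,b_e\nabla_eg),
\label{form}
\end{equation}
where $\partial_R=\partial/\partial u_R$ and
$\nabla_e=e^{iq\cdot e}\tau_e-1$. Then
\begin{equation}
F_{\rm s}(q,t)=Z^{-1}(\psi,m\,e^{-tH}\psi)
\end{equation}
is the equilibrium average of $e^{iq\cdot[x(t)-x(0)]}$. By the spectral
theorem it is positive, at most one, and non--increasing in $t$.

We expand functions of $u$ in Hermite polynomials of the normal modes, that
is, in phonon states. With $dk$ normalized to one on the Brillouin zone,
\[
u_R=\sqrt T\int dk\,A(k)^{-1/2}
[e^{ik\cdot R}a(k)+e^{-ik\cdot R}a^\dagger(k)] .
\]
The first term of Eq.~(\ref{form}) becomes
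$\int dk\,(\Omega^{1/2}a(k)f,m\,\Omega^{1/2}a(k)g)$. Moreover
$\nabla_e=e^{i(q-P)\cdot e}-1$, where $P$ is the total phonon momentum. The
form $K_0$ obtained at $\lambda=0$ is thus diagonal, with values
\begin{equation}
\sum_i\omega_i+\varepsilon(q-P),\qquad
\varepsilon(p)=\nu\sum_e(1-\cos p\cdot e).
\end{equation}
The Chudley--Elliott rate $\varepsilon(p)$ lies between two positive
multiples of $Q(p)^2$.

We shall also need complex couplings. For arbitrary $L>0$, let $\mathcal R$
be the rectangle $|{\rm Re}\,\lambda|<L$, $|{\rm Im}\,\lambda|<\lambda_0$.
The width $\lambda_0$ is chosen so that the arguments of $m$ and $b_e$ lie
in $[-\pi/12,\pi/12]$. Positive constants $c$, $C$ may depend on the model,
on $\mathcal R$ and on a bound for $|q|$. In statements about a fixed $q$,
they may also depend on $q$.

\section{Results}
First, we identify the plateau. For $\nu=0$, only constants are annihilated
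by $H$. Hence $F_{\rm s}(q,t)$ tends to the Lamb--M\"ossbauer factor
\begin{equation}
f_{\rm LM}(q)=|\langle m\psi\rangle/Z|^2 .
\end{equation}
The same argument gives $F_{\rm s}(G,t)\to f_{\rm LM}(G)$ for every $\nu$
when $G\in\mathcal L^*$. At $\lambda=0$ one recovers the familiar result
$-\ln f_{\rm LM}=\langle(q\cdot U_0)^2\rangle\propto T$, so the plateau rises
on cooling. The self--diffusion constant $D$ is given by the standard
variational formula \cite{kv,demasi}
\begin{equation}
Dp^2=\frac1Z\inf_h\Big\{\mu T\sum_R\langle m|\partial_Rh|^2\rangle
+\frac\nu2\sum_e\langle b_e(p\cdot e+\tau_eh-h)^2\rangle\Big\}.
\label{diff}
\end{equation}
It is positive, because $b_e\ge c$ and $\langle\tau_eh-h\rangle=0$. The decay
from the plateau is described by the following statements.

\medskip\noindent{\bf Theorem 1.} {\it Fix $q\notin\mathcal L^*$. For
$\lambda=0$ and for Lebesgue almost every real $\lambda$,
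\begin{equation}
\ln F_{\rm s}(q,t)=-2Q(q)\sqrt{t\ln t}\,
\Big[1+O\Big(\frac{(\ln\ln t)^2}{\ln t}\Big)\Big]
\qquad(t\to\infty).
\label{main}
\end{equation}
As an upper bound on $F_{\rm s}$, this holds for every real $\lambda$.}

\medskip\noindent{\bf Theorem 2.} {\it Let $\bar F_{\rm s}(q_0,t)$ be the
average of $F_{\rm s}$ over the sphere $|q|=q_0>0$. For every real
$\lambda$,
\begin{equation}
\lim_{t\to\infty}t\,\bar F_{\rm s}(q_0,t)=\frac1{4Dq_0^2}
\sum_{G\in\mathcal L^*,\,|G|=q_0}f_{\rm LM}(G).
\label{shell}
\end{equation}
If the sphere contains no point of $\mathcal L^*$, then
$\bar F_{\rm s}\le Ce^{-c\sqrt t}$.}

\medskip\noindent{\bf Theorem 3.} {\it Let $V=0$. Let the small particles
form a lattice gas in a translation--invariant equilibrium state of any
density, with bounded, local, translation--invariant nearest--neighbor rates
in detailed balance. Multiply the rate of each jump $y\to y+e$ by
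$e^{-\beta\lambda B_e(s_y)}$. For fixed $q\notin\mathcal L^*$ and almost
every $\lambda$, a tagged particle obeys
$\ln F_{\rm s}(q,t)\ge-C\sqrt{t\ln t}\,\ln\ln t$ for all large $t$.}

\medskip
Equation~(\ref{main}) has a simple interpretation. If $n$ phonons share the
momentum $q-G$, they relax at a total rate of at least about $Q^2/n$. Each of
them carries a weight of about $1/t$. The product $t^{-n}e^{-Q^2t/n}$ is
largest at $n=Q\sqrt{t/\ln t}$, where it equals $e^{-2Q\sqrt{t\ln t}}$.

The proof has three parts. We bound $|F_{\rm s}|$ from above for all complex
$\lambda\in\mathcal R$, with the same leading constant. We then show that
this bound is attained at $\lambda=0$. Finally, we use the fact that an
analytic function which nearly attains its bound at an interior point does
so at most other points.

\medskip\noindent{\it Weak coupling of soft phonons.}
Call a phonon soft if $|k|<\Lambda$, and hard otherwise. Let $N$ count the
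soft phonons and let $\Pi_n$ project onto $N\le n$, with $\Pi_\infty=1$. For
$\alpha\ge0$ and an integer $n_*\ge1$, put
\[
W=e^{\alpha\min(N,n_*)},\qquad \eta=e^\alpha\Lambda^{3/2}\sqrt{n_*+1}.
\]
We use $W$ as an exponential weight in the manner of Combes and Thomas
\cite{ct}. For $b\in\mathcal A$, let $b$ also denote multiplication by
$b(s_0)$. Let $b^{\rm h}$ be the same function evaluated on the hard part of
the strain. We claim that, for small $\eta$,
\begin{equation}
\|WbW^{-1}-b\|\le C\eta\|b\|_{\mathcal A},\qquad
\|(b-b^{\rm h})\Pi_{n_*}\|\le C\eta\|b\|_{\mathcal A}.
\label{soft}
\end{equation}
The first bound also holds with $W$ inverted, and with $N+1$ in place of $N$.

The soft part of $\xi\cdot s_0$ has the form $\phi=a(v)+a^\dagger(v)$. Since
$s_0$ consists of differences, the factor $1/|k|$ from $A^{-1/2}$ is
cancelled. Hence $\|v\|\le C|\xi|\Lambda^{3/2}$. The weight changes by at
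most a factor $e^\alpha$ per phonon and is constant beyond $n_*$. Therefore
$\|W\phi W^{-1}-\phi\|\le C\eta|\xi|$, and the Dyson series gives
\[
\|We^{i\phi}W^{-1}-e^{i\phi}\|\le e^{C\eta|\xi|}-1\le C'\eta\,e^{\kappa|\xi|}.
\]
Also $\|(e^{i\phi}-1)\Pi_{n_*}\|\le\|\phi\Pi_{n_*}\|\le C\eta|\xi|$. The hard
factor of $e^{i\xi\cdot s_0}$ is unitary and commutes with $W$. Integration
over $\xi$ in Eq.~(\ref{class}) proves Eq.~(\ref{soft}).

\medskip\noindent{\it Relaxation with at most $n$ soft phonons.}
Write $Q=Q(q)>0$ and define
\[
K_z(f,g)=K(f,g)+z(f,mg),\qquad \|f\|_z^2=K_0(f,f)+|z|\,\|f\|^2 .
\]
Clearly $|K_z(f,g)|\le C\|f\|_z\|g\|_z$. Let $\mathcal S$ be the sector
$|\arg z|\le2\pi/3$. For $0<\delta\le1/2$, put
\[
\Gamma_n=\frac{Q^2}{n+n_0},\qquad
\mathcal D_n=-(1-\delta)\Gamma_n+\mathcal S,\qquad
\mathcal D_\infty=\frac1t+\mathcal S .
\]
These regions shrink as $n$ grows. The constants $n_0$ and $C_1$ are fixed
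below. Suppose that $1\le n_1\le n_*$ and
\begin{equation}
\Lambda\ge C_1Q/n_1,\qquad n_*\Lambda^2\le1,\qquad \eta\le\delta/C_1 .
\label{cond}
\end{equation}
We claim that, for $n_1\le n\le n_*$ and for $n=\infty$,
\begin{equation}
|K_z(W^jf,W^{-j}f)|\ge c\,\delta\,\|f\|_z^2\qquad
(j=0,\pm1;\ \ f=\Pi_nf;\ \ z\in\mathcal D_n;\ \ \lambda\in\mathcal R).
\label{coer}
\end{equation}

Take ${\rm Im}\,z\ge0$; the other case is symmetric. After multiplication by
$e^{-i\pi/3}$, the numbers $m$, $b_e$ and $\zeta m$ with
$0\le\arg\zeta\le2\pi/3$ all have arguments in $[-5\pi/12,5\pi/12]$. This
gives Eq.~(\ref{coer}) for $n=\infty$ and $j=0$.

For finite $n$, consider first the form $K_z^{\rm h}$ in which $m$ and $b_e$
are replaced by $m^{\rm h}$ and $b_e^{\rm h}$. It conserves the state of the
soft phonons. Fix such a state, with at most $n$ momenta $k_i$ and total rate
$\omega_{\rm s}=\sum_i\omega_i$. On the hard phonons, the form is then
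\[
(z+\omega_{\rm s})(f,m^{\rm h}f)+K'(f,f),
\]
where $K'$ contains the hard part of the crystal term and the jump term.
We have ${\rm Re}\,e^{-i\pi/3}K'\ge cK_0'$, where $K_0'$ is $K'$ at
$\lambda=0$.

Put $\rho=Q(q-\sum_ik_i)$. This remaining momentum is shared between the
particle and the hard phonons. The particle contributes at least $cQ(p)^2$
to $K_0'$ when it carries momentum $p$. A hard phonon contributes at least
$c\Lambda|k|_\gamma$. By the triangle inequality,
\[
K_0'(f,f)\ge c\,\Xi\,\|f\|^2,\qquad \Xi=\min(\rho^2,\Lambda\rho).
\]
Let $c_1$ be a small constant, $C_1\ge2/c_1$ and $\theta=Q/(n+n_0)$.
Completing squares and using Eq.~(\ref{cond}), we find
\[
\omega_i\ge\frac{|k_i|_\gamma^2}{1+C\Lambda^2}
\ge2\theta|k_i|_\gamma-(1+C\Lambda^2)\theta^2,\qquad
c_1\Xi\ge2\theta\rho-\frac{\theta^2}{c_1}.
\]
Now $\rho+\sum_i|k_i|_\gamma\ge Q$. With $n_0=C+1/c_1$, summation yields
\begin{equation}
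\omega_{\rm s}+c_1\Xi\ge2\theta Q-(n+n_0)\theta^2=\Gamma_n .
\label{kin}
\end{equation}
In particular, $K_0\ge\Gamma_n$ on the range of $\Pi_n$.

Write $z+\omega_{\rm s}=\zeta-c_1\Xi$, where
\[
\zeta=(z+\Gamma_n)+(\omega_{\rm s}+c_1\Xi-\Gamma_n).
\]
The first bracket lies in $\delta\Gamma_n+\mathcal S$, and the second is
non--negative. Hence $0\le\arg\zeta\le2\pi/3$ and
$|\zeta|\ge c\delta(|z|+\omega_{\rm s})$. For small $c_1$, the term
$c_1\Xi(f,m^{\rm h}f)$ is absorbed by $K_0'$. Integrating over the soft
states, we obtain
${\rm Re}\,e^{-i\pi/3}K_z^{\rm h}(f,f)\ge c\delta\|f\|_z^2$.

It remains to restore the soft strain and the weight. Every term of
$K_z(W^jf,W^{-j}f)$ has the form $(Xf,\tilde W^jb\tilde W^{-j}Xf)$. Here $b$
is $m$ or $b_e$, and $X$ is $1$, $\nabla_e$ or $\Omega^{1/2}a(k)$. The weight
$\tilde W$ equals $W$, except that $N$ becomes $N+1$ when $X$ removes a soft
phonon. None of the $X$ increases $N$. By Eq.~(\ref{soft}), the expression
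differs from $K_z^{\rm h}(f,f)$ by at most $C\eta\|f\|_z^2$. For $n=\infty$,
the same estimate compares it with $K_z(f,f)$. A large $C_1$ now gives
Eq.~(\ref{coer}).

\medskip\noindent{\it The upper bound.}
By Eq.~(\ref{coer}) and the Lax--Milgram lemma, there are unique $f_n$ and
$\tilde f_n$ in the range of $\Pi_n$ such that
\[
K_z(g,f_n)=(g,m\psi),\qquad K_z(\tilde f_n,g)=(\psi,mg)
\qquad\hbox{for all }g=\Pi_ng .
\]
The function $\Phi_n(z)=(\psi,mf_n)$ is analytic in $z\in\mathcal D_n$ and in
$\lambda\in\mathcal R$. It obeys $|\Phi_n|\le C/(\delta|z|)$. Laplace
inversion gives
\begin{equation}
F_{\rm s}(q,t)=\frac1{2\pi iZ}\int_{\partial\mathcal D_\infty}
e^{zt}\,\Phi_\infty(z)\,dz ,
\label{contour}
\end{equation}
and this formula continues $F_{\rm s}$ analytically to $\mathcal R$.

Choosing $g=W^2f_n$ and $g=W^2\tilde f_n$, we get from Eqs.~(\ref{soft}) and
(\ref{coer})
\[
\|Wf_n\|_z+\|W\tilde f_n\|_z\le C\delta^{-1}|z|^{-1/2}\|W\psi\| .
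\]
In the coherent state $\psi$, the number $N$ has a Poisson distribution. Its
mean is at most $C\int_{|k|<\Lambda}dk/k^2\le C\Lambda$. Therefore
$\|W\psi\|^2\le\exp(Ce^{2\alpha}\Lambda)$.

Let $n_1\le n'<n$ with $n'\le n_*$, and put $\Delta=f_n-f_{n'}$. Then
$K_z(g,\Delta)=0$ whenever $g=\Pi_{n'}g$. As in the usual error estimate for
Galerkin approximations, it follows that
\[
K_z(\Delta,\Delta)=K_z((1-\Pi_{n'})f_n,\Delta),\qquad
\Phi_n-\Phi_{n'}=K_z((1-\Pi_{n'})\tilde f_n,\Delta).
\]
The first identity gives
$\|\Delta\|_z\le C\delta^{-1}\|(1-\Pi_{n'})f_n\|_z$. Since
$W\ge e^{\alpha n'}$ on the range of $1-\Pi_{n'}$, the second gives
\begin{equation}
|\Phi_n-\Phi_{n'}|\le C\delta^{-3}|z|^{-1}
\exp(Ce^{2\alpha}\Lambda-2\alpha n'),\qquad z\in\mathcal D_n .
\end{equation}
We insert
\[
\Phi_\infty=\Phi_{n_1}+\sum_{n_1<n\le n_*}(\Phi_n-\Phi_{n-1})
+(\Phi_\infty-\Phi_{n_*})
\]
into Eq.~(\ref{contour}). In each term of finite index $n$, we move the
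contour to $\partial\mathcal D_n$. The integral of $|e^{zt}/z|$ along that
contour is at most $Ce^{-(1-\delta)\Gamma_nt}/(\Gamma_nt)$. Along
$\partial\mathcal D_\infty$ it is a constant. Thus
\begin{align}
|F_{\rm s}|\le{}&C\delta^{-3}\Big(1+\frac1{\Gamma_{n_*}t}\Big)
\exp(Ce^{2\alpha}\Lambda)\nonumber\\
&\times\Big[e^{-(1-\delta)\Gamma_{n_1}t}
+\sum_{n_1<n\le n_*}e^{-2\alpha(n-1)-(1-\delta)\Gamma_nt}
+e^{-2\alpha n_*}\Big].
\label{master}
\end{align}

For fixed $q$, put $\ell=\ln t$ and choose
\[
\delta=\frac1\ell,\quad e^\alpha=\frac{\sqrt t}{\ell^2},\quad
n_1=\Big\lfloor\frac Q4\sqrt{t/\ell}\Big\rfloor,\quad n_*=16n_1,\quad
\Lambda=\frac{C_1Q}{n_1}.
\]
Then $\eta=O(\ell^{-3/2})$, so Eq.~(\ref{cond}) holds for large $t$. Also
$e^{2\alpha}\Lambda=O(\sqrt t\,\ell^{-7/2})$. The first and last terms in the
bracket are $\exp[-(4+o(1))Q\sqrt{t\ell}\,]$. In the sum,
\[
2\alpha(n-1)+(1-\delta)\Gamma_nt\ge
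2Q\sqrt{2\alpha(1-\delta)t}-2\alpha(n_0+1).
\]
Since $2\alpha=\ell-4\ln\ell$, we conclude that, uniformly in
$\lambda\in\mathcal R$,
\begin{equation}
\ln|F_{\rm s}(q,t)|\le-2Q\sqrt{t\ell}\,(1-C\ell^{-1}\ln\ell).
\label{upper}
\end{equation}

A second choice is $\delta=1/2$, $\alpha=1$,
$n_1=n_*=\lceil Q\sqrt t\,\rceil$ and $\Lambda=C_1/\sqrt t$. It gives, for
real $\lambda$ and uniformly in bounded $q$,
\begin{equation}
F_{\rm s}(q,t)\le C\exp[-c\,Q(q)\sqrt t\,].
\label{uniform}
\end{equation}
For bounded $t$ or $Q\sqrt t<1$, this follows simply from $F_{\rm s}\le1$.

\medskip\noindent{\it The lower bound at zero coupling.}
At $\lambda=0$, the multiphonon expansion reads
\begin{equation}
F_{\rm s}=f_{\rm LM}(q)\sum_{n\ge0}\frac1{n!}\int\prod_{i=1}^n
dk_i\,w(k_i)\;e^{-t\varepsilon(q-\sum_ik_i)},
\label{multi}
\end{equation}
with $w(k)=T|\chi(k)|^2\,q\cdot A(k)^{-1}e^{-t\Omega(k)}q\ge0$. Here $\chi$
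is the form factor of the six--site average, with $\chi(0)=1$. All terms are
non--negative, so we may keep only one.

We must check that the slowest branch couples to $q$. Let $P_k$ project onto
the lowest eigenspace of $A_2(k)$. We show that there is a non--zero
homogeneous polynomial $d$ of degree at most six such that
\begin{equation}
|P_kq|\ge c|d(k)|\qquad\hbox{for bounded }k\ne0 .
\label{pol}
\end{equation}
Put $C'=C_{11}-C_{44}>0$ and $C''=C_{12}+C_{44}>0$. If $C'=C''$, the lowest
eigenspace is transverse, and we take a non--zero component of $k\times q$.
Otherwise we take $d=\det[q,A_2q,A_2^2q]$. Up to sign, this is the
Vandermonde determinant of the eigenvalues times the three components of $q$
in an eigenbasis. Hence Eq.~(\ref{pol}) holds, and it remains to see that
$d\not\equiv0$.

If $q$ is not on a cubic axis, label the axes so that $q_z\ne0$ and
$(q_x,q_y)\ne0$. For $k=(k_x,k_y,0)$ with $k_xk_y\ne0$,
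\[
A_2-C_{44}k^2\,{\bf 1}=
\begin{pmatrix}C'k_x^2&C''k_xk_y\\ C''k_xk_y&C'k_y^2\end{pmatrix}\oplus0
\]
has distinct eigenvalues. The axes of the block turn with $k$, so for
suitable $k$ no eigenvector is orthogonal to $q$. If $q$ is on a cubic axis,
take distinct non--zero $k_x^2,k_y^2,k_z^2$. Then $A_2$ is a diagonal matrix
with distinct entries plus $C''kk^{\rm T}$. Such a matrix has simple
eigenvalues, and none of its eigenvectors has a vanishing component. In both
cases $d(k)\ne0$.

On every ball of radius $1/\ell$, the maximum of $|d|$ is at least
$c\ell^{-6}$. Every point of $\{\gamma\le1\}$ therefore lies within $C/\ell$
of the set $\{\gamma\le1,\ |d|\ge c\ell^{-6}\}$. Comparing support functions,
the convex hull of this set contains the ball $|p|_\gamma\le1-C/\ell$. Choose
$G$ with $|q-G|_\gamma=Q$. By Carath\'eodory's theorem,
\[
q-G=Q'\sum_{j=1}^4\theta_jp_j,\qquad Q'=\frac Q{1-C/\ell},
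\]
with points $p_j$ in that set, $\theta_j\ge0$ and $\sum_j\theta_j=1$.

In Eq.~(\ref{multi}) we keep $n=\lfloor Q\sqrt{t/\ell}\rfloor$. We restrict
$\theta_jn+O(1)$ of the momenta to the ball with center $Q'p_j/n$ and radius
$Q'r/n$. Here $r=c'\ell^{-6}$ is small enough that
$|P_kq|^2\ge c\ell^{-12}$ on these balls. There $tk^4=O(\ell^2/t)$, and
Duhamel's formula gives
\[
\|e^{-t\Omega(k)}-e^{-t\mu A_2(k)}\|\le C\ell^2t^{-1}e^{-t\gamma(k)} .
\]
Since also $A(k)\le Ck^2$, we obtain
\[
w(k)\ge c\,n^2\ell^{-12}\exp[-(1+C/\ell)\,Q^2t/n^2].
\]
Each ball has a volume of order $(r/n)^3$. For independent momenta that are
uniform in these balls, the mean of $|q-G-\sum_ik_i|^2$ is at most
$C(n^{-2}+r^2/n)$. Jensen's inequality then bounds the average of the last
factor in Eq.~(\ref{multi}) from below. With $n!\le n^n$, we arrive at
\begin{align}
\ln F_{\rm s}&\ge-n(2\ln n+C\ln\ell)-(1+C/\ell)\frac{Q^2t}n
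-Ct\Big(\frac1{n^2}+\frac{r^2}n\Big)\nonumber\\
&\ge-2Q\sqrt{t\ell}\,(1+C\ell^{-1}\ln\ell)\qquad(\lambda=0).
\label{lower}
\end{align}

\medskip\noindent{\it Continuation in the coupling.}
We use Cartan's minimum--modulus estimate \cite{levin} in the following form.
Let $J$ be analytic in $\mathcal R$, with $J(0)\ne0$ and $|J|\le e^M|J(0)|$.
Let $I\subset\mathcal R$ be a compact real interval. Then, for
$0<\varsigma<1/2$,
\begin{equation}
|J(\lambda)|\ge\varsigma^{CM}|J(0)|
\label{cartan}
\end{equation}
on $I$ outside a set of length at most $\varsigma$. The constant depends only
on $I$ and $\mathcal R$. (After a conformal map onto the disc, Jensen's
formula bounds the number of zeros in a smaller disc by $CM$. Cartan's lemma
controls their factors, and Harnack's inequality controls the rest.)

Take $J(\lambda)=F_{\rm s}(q,t)$. By Eqs.~(\ref{upper}) and (\ref{lower}), we
may choose $M=C\sqrt{t\ell}\,\ell^{-1}\ln\ell$. Apply Eq.~(\ref{cartan}) at
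the times $t_j=e^{\sqrt j}$, with $\varsigma=j^{-2}=\ell^{-4}$. The lengths
of the exceptional sets are summable. By the Borel--Cantelli lemma, almost
every $\lambda\in I$ satisfies, for all large $j$,
\[
\ln F_{\rm s}(q,t_j)\ge-2Q\sqrt{t_j\ell}\,[1+C\ell^{-1}(\ln\ell)^2].
\]
Since $F_{\rm s}$ is non--increasing and $t_{j+1}/t_j=1+O(1/\ell)$, this
extends to all large $t$. As $L$ and $I$ are arbitrary, Theorem 1 is proved.

For Theorem 3, the equilibrium state is a product and does not depend on
$\lambda$. The form $K$, now including the lattice gas seen from the tagged
particle, consists of the crystal term and of non--negative jump terms, each
multiplied by a factor $e^{-\beta\lambda B_e(s_y)}$. For
$\lambda\in\mathcal R$, these forms are closed and sectorial on a common
domain and have non--negative real part. They therefore generate contraction
semigroups that are analytic in $\lambda$ \cite{kato}, and
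$|F_{\rm s}|\le1$.

At $\lambda=0$, Eq.~(\ref{multi}) holds with $e^{-t\varepsilon(p)}$ replaced
by the scattering function of the tagged particle on the rigid lattice. By
detailed balance, this function is an average of decaying exponentials. Their
mean rate is the initial decay rate, which is at most $CQ(p)^2$. By Jensen's
inequality the function is at least $e^{-CtQ(p)^2}$, which is all that was
used in Eq.~(\ref{lower}). The preceding argument with $M=C\sqrt{t\ell}$ now
proves Theorem 3.

\medskip\noindent{\it The Bragg shells.}
Let $\lambda$ be real and $q=G+p_t/\sqrt t$, with $p_t\to p$. For $z>0$,
\begin{equation}
\int_0^\infty e^{-zs}F_{\rm s}(q,st)\,ds=\frac1Z\sup_f
\big[2\,{\rm Re}(\psi,mf)-z(f,mf)-tK(f,f)\big].
\label{var}
\end{equation}
Insert $f=\zeta(1+ih/\sqrt t)$ with real $h$, let $t\to\infty$, and optimize
over $h$ and the complex number $\zeta$. By Eq.~(\ref{diff}), the lower limit
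of Eq.~(\ref{var}) is at least $f_{\rm LM}(G)/(z+Dp^2)$.

Conversely, the maximizers $f_t$ have $\|f_t\|$ and $tK(f_t,f_t)$ bounded.
Along a subsequence they converge weakly to a function whose derivatives
$\partial_R$ vanish, that is, to a constant $\zeta$. We have
\[
\sqrt t\,\nabla_ef_t=\sqrt t\,(\tau_e-1)f_t+i(p\cdot e)\tau_ef_t+o(1).
\]
The second term tends weakly to $i\zeta\,p\cdot e$. The first, taken together
with $\sqrt t\,\partial_Rf_t$, is a bounded sequence of gradients. Its weak
limit points lie in the closure of the linear space of gradients. Lower
semicontinuity and Eq.~(\ref{diff}) give
$\liminf tK(f_t,f_t)\ge|\zeta|^2ZDp^2$. This yields the matching upper limit.

Convergence of the Laplace transforms and monotonicity in time imply
\[
F_{\rm s}(G+p_t/\sqrt t,t)\to f_{\rm LM}(G)\,e^{-Dp^2}.
\]
By Eq.~(\ref{uniform}), we can use dominated convergence on the sphere
$|q|=q_0$. The neighborhood of each $G$ on it contributes
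$f_{\rm LM}(G)(4\pi q_0^2t)^{-1}\int d^2p\,e^{-Dp^2}$ to leading order. The
rest of the sphere contributes at most $Ce^{-c\sqrt t}$. This proves
Theorem 2.

\medskip
The first Bragg shell of the fcc lattice contains eight equivalent vectors.
Provided that $f_{\rm LM}\ne0$ there, Eq.~(\ref{shell}) becomes
\begin{equation}
\bar F_{\rm s}(q_0,t)\sim\frac{2f_{\rm LM}}{Dq_0^2\,t}.
\end{equation}
This links the plateau, the diffusion constant and the final decay without an
adjustable parameter. The tail is of geometric origin, and for a rigid
lattice it follows directly from the formula of Ref.~\cite{ce}. Theorem 2
shows that it survives the coupling to the vibrations. It offers an
explanation for the non--exponential decay in Ref.~\cite{kh}, although a
finite simulation box samples only a discrete set of wave vectors.

\section{Conclusions}
We have determined the final relaxation of a small particle that hops in a
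vibrating crystal. Away from the reciprocal lattice, $F_{\rm s}$ decays as a
stretched exponential of exponent $1/2$ with a logarithmic correction. The
coefficient is proportional to the distance from the nearest Bragg point. It
contains only the elastic constants and the mobility of the large particles.
The seemingly immobile environment thus controls the ultimate relaxation of
the mobile species.

Several limitations remain. We have not excluded a null set of couplings at
which the decay is faster than in Eq.~(\ref{main}). At finite density we have
proved only a lower bound, and density modes of the small particles may slow
the decay further. The results are also asymptotic. A rough comparison with
$e^{-\varepsilon(q)t}$ suggests that, for slow hopping, the cascade takes
over only when $F_{\rm s}$ is already very small. The $1/t$ tail on the Bragg
shell should be much easier to observe, for instance by light scattering from
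polycrystalline colloidal mixtures.

\end{document}
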